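# Stability and diffusion limits for networks of shortest remaining processing time queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider open multiclass queueing networks whose stations use the shortest remaining processing time (SRPT) discipline. Such networks can be unstable when subcritical. We prove that every subcritical SRPT network of Kelly type with continuous processing time distributions is stable. For these networks in heavy traffic, with regularly or rapidly varying tails, we prove a joint limit theorem for the workloads and the nonstandardly scaled queue lengths. Whatever the routing, the limiting workload is obtained by reflecting each coordinate of a Brownian motion separately, and each limiting queue length is an explicit functional of one coordinate. We also show that SRPT is pathwise asymptotically optimal among all scheduling policies. The same limit and the same optimality hold in multiclass networks that are not of Kelly type, once the order of service is changed for jobs below a fixed size. The main tool is an entropy inequality for SRPT fluid limits.

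## 1. Introduction

This paper concerns open networks of single server stations, each of which preemptively serves the job with the shortest remaining processing time (SRPT). Jobs change class according to a Markov routing matrix, may revisit stations, and receive a new independent processing time at each visit. We ask three questions. Is the network stable when every station has load less than one? What is its heavy traffic limit? Can a scheduler that sees the whole network do better?

A single station is well understood. SRPT minimizes the queue length at all times [17], and fluid limits appear in [1, 9]. Gromoll, Kruk and Puha [10] showed that, for unbounded processing times, the queue length vanishes under standard diffusion scaling. Puha [14] identified a distribution dependent factor that restores a nontrivial limit for a class of light tails. Banerjee, Budhiraja and Puha [2] treated regularly varying tails, for which the limit is an integral of reflected Brownian motions. Ji and Puha [13] treated all rapidly varying tails and closed a gap in [14] concerning the smallest jobs. Heavy traffic optimality of size based rules has also been studied for multiserver systems in which a job is served once and leaves [11, 19].

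Much less is known when one station feeds another. Chojecki and Kruk [7] constructed subcritical reentrant lines that are unstable under SRPT. A natural setting for a positive result is a network of *Kelly type*, in which all classes at a station share one processing time distribution. Bramson proved that subcritical networks of this type are stable under first-in first-out service [4], but that they can be unstable under last-in first-out service [6]. Like the latter, SRPT lets new jobs overtake old ones. The heavy traffic theory of Bramson [5] and Williams [18] covers head-of-the-line disciplines and does not apply. We know of no earlier stability theorem for SRPT networks of Kelly type, and of no earlier diffusion limit for an SRPT network.

Theorem 3.1 states that subcritical SRPT networks of Kelly type are stable. Theorem 3.2 gives their heavy traffic limit. In the classical limits [15, 18], idleness at one station acts on the others through a reflection matrix. Here that interaction disappears, and the stations are coupled only through the covariance of the driving Brownian motion. Theorem 3.3 states that no policy has an asymptotically smaller queue length at any time.

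Theorems 3.2 and 3.3 hold without the Kelly type assumption if SRPT is modified on the jobs below a fixed size. For policies that ignore individual processing times, heavy traffic scheduling of a network leads to a multidimensional singular control problem [12]. Our results show that, when processing times are observed and unbounded and holding costs depend only on the station, the scheduling problem has an explicit pathwise solution for arbitrary routing.

The main difficulty is that a station releases its short jobs in bursts, which feedback might amplify. We show that an SRPT station cannot increase the entropy of the flow passing through it, apart from a term proportional to its initial content. The entropy functional and its behavior under routing come from Bramson [4]. The two inequalities for an SRPT station, Lemmas 5.5 and 5.6, are new. We combine them with an estimate that controls jobs of all sizes in terms of those below one fixed size. We also use the scale factor of [14], the representation of queue length by truncated workloads from [2], rescaling on short time windows as in [5], and the fluid approach to stability of Dai [8].

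Our heavy traffic results assume an empty initial state, critical loading at every station, and interarrival times with all moments. We do not treat the limit of the stationary distributions, or processing times that are dependent along a route.

Sections 2 and 3 give the model and the results. Section 4 derives the heavy traffic theorems from three estimates, which are verified in Section 5. Section 6 proves stability.

### 1.1. Notation

For a vector $z$, $|z|$ is its $\ell^1$ norm. Vector inequalities are componentwise, and $\mathbf 1$ is the vector of ones. When an interval $(s,t]$ is understood, $\Delta=t-s$ and $\Delta f=f(t)-f(s)$. We put $\iota(t)=t$. For a path $x$ with $x(0)=0$, the one-dimensional reflection map is
$$\Gamma[x](t)=\sup_{0\le s\le t}\,(x(t)-x(s)).$$
It is Lipschitz in the uniform norm. The symbol $\Rightarrow$ denotes convergence in distribution in the Skorohod space. We write $O_P(1)$ for a tight sequence and $o_P(1)$ for one tending to zero in probability. Constants $C$ may change from line to line and, unless stated otherwise, depend only on the network data.

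## 2. The stochastic model and state descriptor

There are $J$ stations and $K$ classes. The classes are partitioned into nonempty sets $\mathcal C_1,\dots,\mathcal C_J$, and those in $\mathcal C_j$ are served at station $j$. For $z\in\mathbb R^K$, put $z_{(j)}=\sum_{k\in\mathcal C_j}z_k$. The following primitive sequences are i.i.d. and mutually independent.

- Class $k$ has exogenous arrival rate $\alpha_k\ge0$. If $\alpha_k>0$, its interarrival times are $u_k(i)/\alpha_k$, where the $u_k(i)$ are positive with mean one. Let $E_k(t)$ count these arrivals.
- The $i$th job to enter class $k$ requires $v_k(i)>0$ units of processing there. The distribution function $F_k$ is continuous, with finite mean $m_k$. We call $v_k(i)$ the *size* of the job during this visit, to distinguish it from the remaining processing time.
- The $i$th job to leave class $k$ enters class $l$ with probability $P_{kl}$, and otherwise exits. Let $\Phi_{kl}(i)$ count the transfers to $l$ among the first $i$ such jobs, and put $\Phi(d)_l=\sum_k\Phi_{kl}(d_k)$.

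The matrix $P$ has spectral radius less than one. Set
$$R=(I-P^\top)^{-1},\qquad \lambda=R\alpha,\qquad \rho_j=\sum_{k\in\mathcal C_j}\lambda_km_k,$$
and assume that every $\lambda_k$ is positive. The network is of *Kelly type* if there are distribution functions $G_j$ with $F_k=G_j$ for all $k\in\mathcal C_j$. This includes all networks with one class per station.

A *policy* is any way of dividing the unit capacity of each server among the jobs present. It may idle, preempt, and use future values of the primitives. All policies are run on the same primitives. For policies that do not look ahead, this is the usual model in which a size is revealed on entry to a class and the next class is revealed on departure. Under SRPT, ties are resolved by a fixed rule that does not interrupt the job in service.

Let $A_k(t)$ and $D_k(t)$ count the arrivals to and departures from class $k$ in $(0,t]$, and let $Q_k(t)$ be the number of jobs in class $k$. Then
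$$A(t)=E(t)+\Phi(D(t)),\qquad Q(t)=Q(0)+A(t)-D(t).\tag{2.1}$$
Let $A^0(t)$ be the least solution $n\in\mathbb Z_+^K$ of $n=E(t)+\Phi(Q(0)+n)$. It counts the visits that would be made by time $t$ if processing were instantaneous. By the strong law, a large multiple of $R\mathbf 1$, rounded up, is a supersolution. Hence, almost surely, $|A^0(t)|\le C(|Q(0)|+|E(t)|)$ whenever the right side is large. Induction over the successive events in $(0,t]$ shows that, under every policy,
$$A(t)\le A^0(t).\tag{2.2}$$

Consider the jobs at station $j$ at time $t$ whose size is at most $x$. Let $N_j(t,x)$ be their number, $U_j(t,x)$ the sum of their sizes, and $W_j(t,x)$ the sum of their remaining processing times. The workload is $W_j(t)=W_j(t,\infty)$. Since $v\int_v^\infty y^{-2}dy=1$,
$$Q_{(j)}(t)=\int_0^\infty\frac{U_j(t,y)}{y^2}\,dy,\qquad \int_0^x\frac{U_j(t,y)}{y^2}\,dy\le N_j(t,x).\tag{2.3}$$

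The state $\xi(t)$ lists the class and remaining processing time of each job, together with the residual interarrival times. Under SRPT it is a Markov process. Its norm $|\xi(t)|$ is the number of jobs plus the sum of all the listed times. The size of an initial job is its remaining processing time at time zero.

## 3. Statement of the main results

**Theorem 3.1.** *Consider an SRPT network of Kelly type with $\rho_j<1$ for all $j$, and suppose that the interarrival distributions have unbounded support. From any initial state $\xi$, the expected time until the network is empty is at most $C(1+|\xi|)$. In particular, with Poisson arrivals the empty state is positive recurrent and there is a unique stationary distribution.*

For the heavy traffic results, take a sequence of initially empty networks indexed by $r\to\infty$. They share the primitives and differ only in their arrival rates $\alpha^r$, with $\alpha^r_k=0$ if $\alpha_k=0$. The quantities $\lambda$ and $\rho$ refer to the limiting rates $\alpha$. Assume that
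$$\rho_j=1\ \text{ for all }j,\qquad r(\alpha^r-\alpha)\to\theta\in\mathbb R^K,\qquad \mathbb E[u_k(1)^q]<\infty\ \text{ for all }k,q.\tag{3.1}$$
With $v_k$ a generic class $k$ size, define
$$S_j(x)=\Big(\sum_{k\in\mathcal C_j}\lambda_k\mathbb E[v_k1_{\{v_k>x\}}]\Big)^{-1}.$$
Assume that $S_j$ is finite and that, for some $p_j\in(1,\infty]$,
$$\lim_{x\to\infty}S_j(ax)/S_j(x)=a^{p_j}\qquad\text{for all }a>1.\tag{3.2}$$
This holds if $\sum_{k\in\mathcal C_j}\lambda_k(1-F_k)$ is regularly varying with index $-(p_j+1)$, and it holds with $p_j=\infty$ if that function is rapidly varying. It implies that all sizes have finite variance. For $0<\delta\le1$, let
$$x_j(\delta)=\inf\{x:S_j(x)>1/\delta\},\qquad c_j^r=x_j(1/r).$$
The jobs larger than $x_j(\delta)$ carry load exactly $\delta$ at station $j$, and $x_j(\delta)\to\infty$ as $\delta\downarrow0$. Finite variance gives $x_j(\delta)\le C/\delta$.

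Fix $p\in(1,\min_jp_j)$. Iterating the bound $S_j(2x)\ge2^pS_j(x)$, which holds for large $x$, shows that for all small $\delta$,
$$x_j(\delta')\le C(\delta/\delta')^{1/p}x_j(\delta)\qquad\text{for }\delta'\le\delta.\tag{3.3}$$
In particular $c_j^r=o(r)$. The scaled queue length and workload processes are
$$\widetilde Q_j^r(t)=\frac{c_j^r\,Q^r_{(j)}(r^2t)}{r},\qquad \widehat W_j^r(t)=\frac{W_j^r(r^2t)}{r}.$$

To describe the limit, put
$$\widehat E^r(t)=\frac{E^r(r^2t)-\alpha r^2t}{r},\quad \widehat\Phi^r_{kl}(t)=\frac{\Phi_{kl}(\lfloor r^2t\rfloor)-P_{kl}r^2t}{r},\quad \widehat V_k^r(t)=\frac{\sum_{i\le r^2t}v_k(i)-m_kr^2t}{r}.$$
Let $\widehat\Phi^r_k$ be the vector $(\widehat\Phi^r_{kl})_l$, and set
$$\widehat A^r(t)=R\Big(\widehat E^r(t)+\sum_k\widehat\Phi_k^r(\lambda_kt)\Big),\qquad \widehat X_j^r(t)=\sum_{k\in\mathcal C_j}\big(\widehat V_k^r(\lambda_kt)+m_k\widehat A_k^r(t)\big).$$
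By Donsker's theorem, $\widehat X^r\Rightarrow X^*$, a $J$-dimensional Brownian motion started from zero with drift $\kappa_j=\lim_r r(\rho_j^r-1)$. Define
$$W_j^*=\Gamma[X_j^*],\qquad W_j^*(t,a)=\Gamma[X_j^*-a^{-p_j}\iota](t),\qquad Q_j^*(t)=\int_0^\infty\frac{W_j^*(t,a)}{a^2}\,da.\tag{3.4}$$
If $p_j=\infty$, we read $W_j^*(t,a)$ as $0$ for $a\le1$ and as $W_j^*(t)$ for $a>1$, so that $Q_j^*=W_j^*$. If $p_j<\infty$, Hölder continuity of $X^*$ with exponent $\gamma<1/2$ bounds $W_j^*(t,a)$ on compact time sets by a random multiple of $a^{p_j\gamma/(1-\gamma)}$. This exponent exceeds one for $\gamma$ near $1/2$. Thus the integral in (3.4) converges locally uniformly in $t$, and $Q^*$ is continuous.

In view of [7], we modify the policy in networks that are not of Kelly type. Fix $\delta_0\in(0,1)$, and call a job at station $j$ *short* if its size is at most $x_j(\delta_0)$. *Guarded SRPT* gives short jobs preemptive priority. The server is shared among the classes that have short jobs in proportion to the weights
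$$g_k=\lambda_k\mathbb E[v_k1_{\{v_k\le x_j(\delta_0)\}}]+\delta_0/|\mathcal C_j|,\qquad k\in\mathcal C_j,$$
which sum to one. The short jobs of a class are served in order of arrival. When no short job is present, the server uses SRPT.

**Theorem 3.2.** *Assume (3.1) and (3.2), and suppose that either*

1. *the network is of Kelly type and uses SRPT, or*
2. *the network is arbitrary and uses guarded SRPT with a sufficiently small $\delta_0$, not depending on $r$.*

*Then, as $r\to\infty$,*
$$(\widetilde Q^r,\widehat W^r)\Rightarrow(Q^*,W^*).$$

A superscript $\pi$ indicates that the policy $\pi$ is used in place of the policy in Theorem 3.2. Let $c^r=\min_jc_j^r$.

**Theorem 3.3.** *In either case of Theorem 3.2, fix $T>0$, weights $h_j>0$ and numbers $\varepsilon_r\to0$. There are random variables $\zeta^r=o_P(1)$ such that, for every policy $\pi$ and every $t\le T$,*
$$\sum_jh_jQ^{r,\pi}_{(j)}(r^2t)\ \ge\ \sum_jh_jQ^r_{(j)}(r^2t)-\zeta^r\,\frac r{c^r}.\tag{3.5}$$
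*Moreover, whenever $|Q^{r,\pi}(r^2t)|\le\varepsilon_rr$,*
$$\widetilde Q_j^{r,\pi}(t)\ge\widetilde Q_j^r(t)-\zeta^r\qquad\text{for all }j.\tag{3.6}$$

The scale factors may have different orders of magnitude at different stations. By (3.6), each station attains its own lower bound on its own scale. The next corollary extends the Weibull example of [14]. For Kelly's classical network, with Poisson arrivals and exponential sizes, it shows that SRPT reduces the queue lengths from order $r$ to order $r/\ln r$.

**Corollary 3.4.** *Consider SRPT networks of Kelly type that satisfy (3.1), with $1-G_j(x)=\exp(-(\mu_jx)^{\nu_j})$ for some $\mu_j,\nu_j>0$. Then, jointly in $j$,*
$$\frac{(\ln r)^{1/\nu_j}\,Q^r_{(j)}(r^2\cdot)}{r}\Rightarrow\mu_jW_j^*.$$

*Proof.* We have $1/S_j(x)\sim\lambda_{(j)}x(1-G_j(x))$, so $\ln S_j(x)\sim(\mu_jx)^{\nu_j}$. Hence $p_j=\infty$ and $c_j^r\sim(\ln r)^{1/\nu_j}/\mu_j$. Apply Theorem 3.2. ∎

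## 4. Proofs of Theorems 3.2 and 3.3

Fix $T>0$. There is a constant $C_T$ such that, almost surely for large $r$,
$$|A^{0,r}(r^2T)|<\bar n^r:=\lceil C_Tr^2\rceil.$$
We work on this event, and we often omit the superscript $r$. For $n\in\mathbb Z_+^K$, define the truncated load
$$V_j(n,x)=\sum_{k\in\mathcal C_j}\sum_{i\le n_k}v_k(i)1_{\{v_k(i)\le x\}}.$$

Three facts are verified in Section 5. First, for $x\ge x_j(\delta_0)$,
$$0\le U_j(t,x)-\Gamma[V_j(A(\cdot),x)-\iota](t)\le(K+2)x.\tag{4.1}$$
In case 1, $\delta_0$ is only an auxiliary parameter. Second,
$$\sup_{t\le T}\widetilde Q_j^r(t)=O_P(1).\tag{4.2}$$
Third, for every $\eta>0$,
$$\lim_{a\downarrow0}\limsup_{r\to\infty}\mathbb P\Big(\sup_{t\le T}\frac{c_j^r}{r}N_j(r^2t,ac_j^r)>\eta\Big)=0,\tag{4.3}$$
and if $p_j=\infty$ the limit superior in (4.3) is zero for every $a<1$.

These facts explain the form of the limit. A station stores work of order $r$ in order $r/c_j^r$ jobs. The other stations feel only the number of jobs withheld, which is $o(r)$. On the diffusion scale, every station therefore receives the flow that it would receive if processing were instantaneous. The next lemma makes this precise.

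Given $\varepsilon_r\to0$, call $(t,n,d)$ *admissible* if $t\le T$, the integer vectors $n,d$ satisfy $0\le d\le n\le\bar n^r\mathbf 1$, and
$$n=E^r(r^2t)+\Phi(d),\qquad |n-d|\le\varepsilon_rr.$$

**Lemma 4.1.** *Let $a\in(0,\infty]$, with $a>1$ if $p_j=\infty$. Then*
$$e_j^r(a):=\sup_{(t,n,d)\ \mathrm{admissible}}\Big|\frac{V_j(n,ac_j^r)-r^2t}{r}-\widehat X_j^r(t)+a^{-p_j}t\Big|=o_P(1).$$

*Proof.* For an admissible triple,
$$\frac{n-\lambda r^2t}{r}=R\Big(\widehat E^r(t)+\sum_k\widehat\Phi_k^r(d_k/r^2)-\frac{P^\top(n-d)}r\Big)+O(1/r).$$
The centered processes are tight with continuous limits. So $n/r^2$ and $d/r^2$ are uniformly within $o_P(1)$ of $\lambda t$. Substituting this back gives $n=\lambda r^2t+r\widehat A^r(t)+o_P(r)$, uniformly. Since $\rho_j=1$, this proves the case $a=\infty$.

For finite $a$, the variance of $v_k1_{\{v_k>ac_j^r\}}$ tends to zero. By Kolmogorov's inequality, uniformly over admissible triples,
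$$V_j(n,\infty)-V_j(n,ac_j^r)=\sum_{k\in\mathcal C_j}n_k\mathbb E[v_k1_{\{v_k>ac_j^r\}}]+o_P(r)=\frac{r^2t}{S_j(ac_j^r)}+o_P(r).$$
Finally, $r/S_j(ac_j^r)\to a^{-p_j}$ by (3.2). ∎

*Proof of Theorem 3.2.* Put
$$\widehat U_j(t,a)=U_j(r^2t,ac_j^r)/r,\qquad \Psi_j(t,a)=\Gamma[\widehat X_j^r-a^{-p_j}\iota](t),$$
with the convention following (3.4) when $p_j=\infty$. By (4.2), we can choose $\varepsilon_r\to0$ so that, with probability tending to one, $(t,A(r^2t),D(r^2t))$ is admissible for all $t\le T$.

Both policies are nonidling, so $W_j=\Gamma[V_j(A(\cdot),\infty)-\iota]$. Lemma 4.1 and (4.1) now give
$$\sup_{t\le T}|\widehat W_j^r(t)-\Gamma[\widehat X_j^r](t)|=o_P(1),\qquad \sup_{t\le T}|\widehat U_j(t,a)-\Psi_j(t,a)|=o_P(1)\tag{4.4}$$
for each finite $a\ne1$. When $p_j=\infty$ and $a<1$, the second assertion follows instead from the statement after (4.3).

Among the first $\bar n^r$ jobs of each class at station $j$, those larger than $2c_j^r$ have expected total size $O(r)$. Together with (4.4) for $a=2$, this shows that $\sup_{t\le T}\widehat U_j(t,\infty)=O_P(1)$.

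By (2.3), $\widetilde Q_j^r(t)=\int_0^\infty\widehat U_j(t,a)a^{-2}da$. For $\ell\in\mathbb N$, let
$$I_{j,\ell}^r(t)=\int_{1/\ell}^\ell\Psi_j(t,a)\,a^{-2}da.$$
Split the integral for $\widetilde Q_j^r$ at $1/\ell$ and $\ell$. The lower part is at most $(c_j^r/r)N_j(r^2t,c_j^r/\ell)$, by (2.3). The upper part is at most $\widehat U_j(t,\infty)/\ell$. The middle part differs from $I^r_{j,\ell}$ by $o_P(1)$, by (4.4) and bounded convergence, since both integrands are dominated by tight variables. Hence (4.3) gives, for every $\eta>0$,
$$\lim_{\ell\to\infty}\limsup_{r\to\infty}\mathbb P\Big(\sup_{t\le T}|\widetilde Q_j^r(t)-I^r_{j,\ell}(t)|>\eta\Big)=0.\tag{4.5}$$

For fixed $\ell$, the processes $I^r_{j,\ell}$ and $\Gamma[\widehat X^r_j]$ are Lipschitz functionals of $\widehat X^r$. They therefore converge jointly in $j$ to the same functionals of $X^*$. The limit of $I^r_{j,\ell}$ tends locally uniformly to $Q_j^*$ as $\ell\to\infty$. The result follows from (4.4), (4.5) and the approximation theorem [3, Theorem 3.2]. ∎

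*Proof of Theorem 3.3.* Suppose that $|Q^\pi(r^2t)|\le\varepsilon_rr$. Then $(t,A^\pi(r^2t),D^\pi(r^2t))$ is admissible, as is $(s,A^0(r^2s),A^0(r^2s))$ for every $s\le t$. By (2.2), class $k$ jobs with index greater than $A_k^0(r^2s)$ arrive after time $r^2s$. Consequently,
$$U_j^\pi(r^2t,x)\ge V_j(A^\pi(r^2t),x)-V_j(A^0(r^2s),x)-r^2(t-s).$$
Take $x=ac_j^r$ and maximize over $s$. This gives
$$\widehat U_j^\pi(t,a)\ge\Psi_j(t,a)-2e_j^r(a),$$
where we set $e^r_j(a)=0$ if $p_j=\infty$ and $a\le1$. Since $\Psi_j\le2\sup_{s\le T}|\widehat X_j^r(s)|$, (2.3) yields
$$\widetilde Q_j^{r,\pi}(t)\ge I_{j,\ell}^r(t)-2\int_{1/\ell}^\ell\Big(e_j^r(a)\wedge\sup_{s\le T}|\widehat X^r_j(s)|\Big)\frac{da}{a^2}.$$
The last integral is $o_P(1)$ and depends on neither $\pi$ nor $t$. By (4.5), letting $\ell\to\infty$ sufficiently slowly with $r$ proves (3.6).

For (3.5), apply (3.6) with $\varepsilon_r=(c^r)^{-1/2}$. At the times not covered by (3.6), the left side of (3.5) exceeds $(\min_jh_j)\,r/\sqrt{c^r}$. By (4.2), with probability tending to one this exceeds $\sup_{t\le T}\sum_jh_jQ^r_{(j)}(r^2t)$. On the exceptional events, enlarge $\zeta^r$ so that (3.5) and (3.6) are trivial. ∎

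## 5. Verification of (4.1), (4.2) and (4.3)

We first reduce the problem to bounding the number of short jobs. For guarded SRPT that bound is direct. For SRPT in a network of Kelly type, it comes from the entropy inequality of Section 5.4.

### 5.1. Sample path properties of a station

**Lemma 5.1.** *Let $x>0$ under SRPT, or $x\ge x_j(\delta_0)$ under guarded SRPT. Call a job at station $j$ large if its size exceeds $x$, and small otherwise.*

*(a) If small jobs are present throughout an interval, then the server is busy on that interval. It serves at most one large job there, for at most $x$ units of time.*

*(b) The number of large jobs that depart in an interval is at most $1+b/x$, where $b$ is the time spent on large jobs in that interval.*

*(c) $U_j(t,x)-W_j(t,x)\le(K+1)x$ for all $t$.*

*Proof.* To each job present that is scheduled by SRPT, attach the interval (remaining processing time, size]. These intervals are disjoint. Indeed, when a job first enters service, its size is at most the remaining time of every other such job, and those jobs receive no further service until it leaves. In particular, at most one large job has remaining time at most $x$.

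While a small job is present, only a job with remaining time at most $x$ can be served. This gives (a). With at most one exception, each large job that departs in an interval receives its last $x$ units of service there, which gives (b). For (c), the intervals of the small jobs lie in $(0,x]$, and the guard adds at most $K$ partly served short jobs. ∎

The lower bound in (4.1) holds because the server works at rate at most one. For the upper bound, apply (a) from the last time at which no small job was present, and then apply (c).

### 5.2. Reduction to short jobs

Let $\eta>0$ be a small constant, depending only on the network. It is chosen so that the terms multiplied by $C\eta$ in this subsection can be absorbed, and the constants $C$ do not depend on it. We take $\delta_0\le\eta$ so small that (3.3) holds for $\delta\le\delta_0$ and $x_j(\delta_0)\ge1/\eta$ for all $j$. This is the requirement on $\delta_0$ in Theorem 3.2.

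For $\delta\le\delta_0$, let $Y(\delta)$ be the least number $Y\ge1/\delta$ with the following two properties.

- For $s\le t\le r^2T$ and all $k$, we have $|\Delta E^r_k-\alpha_k\Delta|\le\eta\delta\Delta+Y$.
- For $i'\le i\le\bar n^r$, all $k\in\mathcal C_j$ and all $l$, the sum of the terms numbered $i'+1,\dots,i$ in each of the following sequences is within $\eta\delta(i-i')+Y$ of its mean: the indicators of routing from $k$ to $l$, the variables $v_k(\cdot)1_{\{v_k(\cdot)\le x_j(\delta)\}}$, and the variables $1_{\{v_k(\cdot)>x_j(\delta)\}}$.

Define
$$N^*(\delta)=\max_{t\le r^2T}\sum_jN_j(t,x_j(\delta)),\qquad U^*(\delta)=\max_{t\le r^2T}\sum_jU_j(t,x_j(\delta)),\qquad M_r=N^*(\delta_0).$$

**Lemma 5.2.** *In both cases of Theorem 3.2, for all $\delta\le\delta_0$,*
$$N^*(\delta)+U^*(\delta)\le C\,(M_r+Y(\delta)).$$

*Proof.* Write $x_j,N^*,U^*,Y$ without the argument $\delta$, and use the threshold $x_j$ to define small and large jobs. Fix $(s,t]\subset[0,r^2T]$. Let $A^>$ and $D^>$ be the total numbers of arrivals and departures of large jobs in this interval, and let $\chi=|\Delta A-\lambda\Delta|$. By (2.1),
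$$\Delta A=\lambda\Delta-RP^\top\Delta Q+Re,\qquad |e|\le C\eta\delta(\Delta+|\Delta D|)+CY,\tag{5.1}$$
where $e$ collects the arrival and routing fluctuations. Since $1-F_k(x_j)\le\delta/(\lambda_kx_j)\le C\eta\delta$, we have $A^>\le C\eta\delta|\Delta A|+CY$. Also,
$$|\Delta Q|\le2N^*+A^>+D^>,\qquad|\Delta D|\le|\Delta A|+N^*+D^>,\qquad|\Delta A|\le C\Delta+\chi.$$
Inserting these bounds in (5.1) gives
$$\chi\le C(N^*+D^>+Y+\eta\delta\Delta+\eta\chi).\tag{5.2}$$

The work that small jobs bring to station $j$ satisfies
$$\big|\Delta V_j(A(\cdot),x_j)-(1-\delta)\Delta\big|\le C(\chi+\eta\delta\Delta+Y).\tag{5.3}$$
All but at most $U_j(t,x_j)$ of this work is processed in $(s,t]$. This bounds the time available for large jobs. Since $1/x_j\le\eta$, Lemma 5.1(b) gives
$$D^>\le C\eta(\delta\Delta+\chi)+CY+\sum_jU_j(t,x_j)/x_j.\tag{5.4}$$
The last sum is at most $N^*$. For small $\eta$, (5.2) and (5.4) therefore imply
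$$\chi+D^>\le C(N^*+Y+\eta\delta\Delta).\tag{5.5}$$

By (5.3) and (5.5), $\Delta V_j(A(\cdot),x_j)-\Delta\le-\delta\Delta/2+C(N^*+Y)$. Since $x_j\le CY$, (4.1) yields
$$U^*\le C(N^*+Y).\tag{5.6}$$
A small job that is not short has size at least $1/\eta$. Hence
$$N^*\le M_r+\eta U^*\le M_r+C\eta(N^*+Y).$$
Absorb the term $C\eta N^*$ and use (5.6) again. ∎

**Lemma 5.3.** *Under guarded SRPT, $M_r\le CY(\delta_0)$.*

*Proof.* Use the preceding proof with $\delta=\delta_0$, so that $N^*=M_r$. Inserting (5.5) and (5.6) in (5.4) and (5.1) gives
$$D^>+|e|\le C\eta(\delta\Delta+M_r)+CY.$$
Let $n(t)$ be the vector of the numbers of short jobs in the classes, and put $y=Rn$. By (5.1), $\Delta D=\lambda\Delta-R\Delta Q+Re$. Therefore
$$\Delta y_k\le\lambda_k\Delta-\Delta D_k+C\eta(\delta\Delta+M_r)+CY.\tag{5.7}$$

Suppose that a period during which class $k$ has short jobs begins at $s$ and continues through $t$. We include any arrivals at time $s$, so that values at $s$ below are left limits. The short class $k$ jobs that depart in this period are the short ones among some $i$ consecutive class $k$ arrivals. Their total size is at least $g_k\Delta-x_j$. With $\bar m=\mathbb E[v_k1_{\{v_k\le x_j\}}]\ge m_k/2$, it follows that
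$$i(\bar m+\eta\delta)\ge(\lambda_k\bar m+\delta/K)\Delta-CY.$$
Also $\Delta D_k\ge i(1-C\eta\delta)-Y$. For small $\eta$, these give $\Delta D_k\ge(\lambda_k+\delta/C)\Delta-CY$. By (5.7), $\Delta y_k\le C\eta M_r+CY$.

Let $w=R\mathbf 1$ and $\mu=\max_k\max_{t\le r^2T}y_k(t)/w_k$. Since $y=n+P^\top y$ and $w=\mathbf 1+P^\top w$, we have $y_k\le\mu(w_k-1)$ whenever $n_k=0$. Thus, for all $k$ and $t$,
$$y_k(t)\le\mu(w_k-1)+C\eta M_r+CY.$$
At a maximizing pair, this says that $\mu\le C\eta M_r+CY$. Since $M_r\le|w|\mu$, the lemma follows. ∎

### 5.3. Fluid limits for networks of Kelly type

In this subsection and the next, the network is of Kelly type, uses SRPT, and satisfies $\rho_j\le1$. Assumptions (3.1) and (3.2) are not used.

A *fluid sequence* consists of numbers $M_n\to\infty$ and sample paths of the network, each observed from some time origin. The primitives are reindexed from the origin, and the jobs present keep their sizes. We require that for all $\eta,y>0$ and all large $n$, simultaneously for all $t\ge0$, $i\ge0$, $k\in\mathcal C_j$ and $l$,
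$$\begin{gathered}|E_k(t)-\alpha_kt|\le\eta(M_n+t),\qquad|\Phi_{kl}(i)-P_{kl}i|\le\eta(M_n+i),\\ \big|\#\{i'\le i:v_k(i')\le y\}-G_j(y)i\big|\le\eta(M_n+i).\end{gathered}\tag{5.8}$$
We also require that
$$z_0:=\sup_y\limsup_n\sum_jN_j(0,y)/M_n<\infty.$$
The number of larger jobs is not restricted. From now on in this subsection and the next, time and job counts are divided by $M_n$, while sizes are not scaled. By Lemma 5.1(b) with $x=1$, (2.1) and (5.8), the scaled arrival and departure processes are bounded on compact time sets.

**Lemma 5.4.** *There are $\varepsilon,L>0$, depending only on the network, such that for every fluid sequence and every $T'$, uniformly over $z_0\le s\le t\le T'$,*
$$\sum_jN_j(t,\varepsilon)=o(1),\qquad|\Delta A|\vee|\Delta D|\le L\Delta+o(1).$$

*Proof.* Put $f=\max_jG_j(\varepsilon)$ and $L=2|\alpha|+2J/\varepsilon$. Choose $\varepsilon\le1/32$ so small that $f\le1/(8J)$ and $\varepsilon fL\le1/2$. Write $q_j(t)=N_j(t,\varepsilon)$ and $q=\sum_jq_j$. The inequalities below hold up to errors that are $o(1)$ uniformly on $[0,T']$.

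By Lemma 5.1(b), $|\Delta D|\le q(s)+f|\Delta A|+J\Delta/\varepsilon$. Also $|\Delta A|\le|\alpha|\Delta+|\Delta D|$. Hence
$$|\Delta A|\vee|\Delta D|\le2q(s)+L\Delta.\tag{5.9}$$
Suppose that $q_j>0$ on $(s,t]$. Lemma 5.1(a) gives $\Delta\le\varepsilon q_j(s)+\varepsilon f|\Delta A|$. With (5.9), this implies
$$\begin{gathered}\Delta\le2\varepsilon q_j(s)+4\varepsilon fq(s)\le3\varepsilon q(s),\\ q_j(t)\le q_j(s)+f|\Delta A|\le2q_j(s)+4fq(s).\end{gathered}\tag{5.10}$$

Let $b(u)=\limsup_n\sup_{u\le t\le T'}q(t)$, which is finite. Apply (5.10) from the start of the current period with $q_j>0$, or from time zero if there is no such start. Summing over $j$ gives $b(0)\le2z_0+b(0)/2$, so $b(0)\le4z_0$.

Next suppose that $b(u)\le B$ with $B>0$. By the first line of (5.10), any such period in progress at a time $t\ge u+4\varepsilon B$ began after $u$. At its start $q_j=o(1)$, so the second line gives $b(u+4\varepsilon B)\le B/2$. Iterating from $B=4z_0$ shows that $b(32\varepsilon z_0)=0$. Now use (5.9). ∎

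Let $D_j(t,y)$ count the departures from station $j$ of size at most $y$ in $(z_0,t]$. By Lemma 5.4 and Helly's theorem, every subsequence has a further subsequence along which $A$, $D$, $D_j(\cdot,y)$ and $N_j(\cdot,y)$ converge locally uniformly on $[z_0,\infty)$, for every $y$. We mark the limits by bars. They are Lipschitz in $t$, uniformly in $y$. Put
$$Z_j(t)=\sup_y\bar N_j(t,y),\qquad Z=\sum_jZ_j.$$
The jobs larger than $y$ depart from a station at rate at most $1/y$. Consequently, for $z_0\le s\le t$,
$$\begin{gathered}\Delta\bar N_j(\cdot,y)=G_j(y)\Delta\bar A_{(j)}-\Delta\bar D_j(\cdot,y),\qquad \bar N_j(\cdot,\varepsilon)=0,\\ \Delta Z_j=\Delta\bar A_{(j)}-\Delta\bar D_{(j)},\qquad \Delta\bar A=\alpha\Delta+P^\top\Delta\bar D.\end{gathered}\tag{5.11}$$
For the same reason, at most $Z_j(s)$ of the mass present at station $j$ at time $s$ departs by time $t$. Thus $\Delta\bar D\le\Delta\bar A+Z(s)\mathbf 1$, and hence
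$$\Delta\bar A\le\lambda\Delta+CZ(s)\mathbf 1.\tag{5.12}$$

If $\bar N_j(\cdot,y)>0$ on $(s,t)$, then Lemma 5.1(a) and (c) give
$$\Delta\bar D_j(\cdot,y)=\Delta\bar D_{(j)},\qquad \Delta=\int_0^y\big(\Delta\bar D_j(\cdot,y)-\Delta\bar D_j(\cdot,z)\big)\,dz.\tag{5.13}$$
The integral is the total size of the departing jobs of size at most $y$. By (5.11), it is at most $yZ_j(s)+\Delta\bar A_{(j)}\int_0^yz\,G_j(dz)$. So, on such an interval,
$$\Big(1-\lambda_{(j)}\int_0^yz\,G_j(dz)\Big)\Delta\le(y+C)Z(s),\qquad \Delta\bar N_j(\cdot,y)\le\Delta Z_j.\tag{5.14}$$

### 5.4. An entropy inequality

Let $a(t)$ and $d(t)$ be the derivatives of $\bar A$ and $\bar D$, and let $\varphi(z)=z\ln z-z+1\ge0$. For $z\in\mathbb R_+^K$,
$$\mathcal H(z):=\sum_k\lambda_k\varphi(z_k/\lambda_k)=\sum_j\big(H_j(z_{(j)})+\psi_j(z)\big),\tag{5.15}$$
where
$$H_j(u)=\lambda_{(j)}\varphi(u/\lambda_{(j)}),\qquad \psi_j(z)=\sum_{k\in\mathcal C_j}z_k\ln\frac{z_k\lambda_{(j)}}{\lambda_kz_{(j)}}.$$
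The term $H_j$ measures the deviation of the total rate, and $\psi_j$ measures the deviation of the class mix. By the log-sum inequality, $\psi_j$ is subadditive. It is also continuous and positively homogeneous, with $0\le\psi_j(z)\le Cz_{(j)}$. We treat the two terms separately.

**Lemma 5.5.** *For $z_0\le s\le t$,*
$$\int_s^t\psi_j(d(u))\,du\le\int_s^t\psi_j(a(u))\,du+CZ_j(s).$$

*Proof.* Fix a partition $s=t_0<\dots<t_m=t$. In the $n$th network, let $\tau^n(t_i,y)$ be the supremum of the times in $[s,t_i]$ at which station $j$ has no job of size at most $y$. Set it equal to $s$ if there are none. It is nondecreasing in $i$ and nonincreasing in $y$. Along a further subsequence, it converges to some $\tau(t_i,y)$ for all $i$ and $y$.

Consider the jobs that arrive after $s$ with size in $(y,y']$. Those that arrive before $\tau^n(t_i,y')$ have left by $t_i$. By Lemma 5.1(a), at most one of those that arrive after $\tau^n(t_i,y)$ has left by $t_i$. For $k\in\mathcal C_j$, the limiting mass of these class $k$ departures therefore lies between
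$$(G_j(y')-G_j(y))\,[\bar A_k(\tau(t_i,y'))-\bar A_k(s)]$$
and the same expression with $\tau(t_i,y)$ in place of $\tau(t_i,y')$.

Since $G_j$ is continuous, we can divide $(0,\infty)$ into finitely many cells of arbitrarily small $G_j$-measure. The resulting bounds are lower and upper sums for a bounded monotone integrand. Hence
$$\bar D_k(t_i)-\bar D_k(s)=b_k(t_i)+\int_0^\infty[\bar A_k(\tau(t_i,y))-\bar A_k(s)]\,G_j(dy).$$
Here $b_k$ is nondecreasing and accounts for the jobs present at time $s$, so $b_{(j)}\le Z_j(s)$. The time change $\tau$ and the measure $G_j$ are the same for all classes at the station.

Subadditivity, homogeneity and Jensen's inequality now give
$$\sum_i\psi_j\big(\bar D(t_i)-\bar D(t_{i-1})\big)\le CZ_j(s)+\int_0^\infty\sum_i\int_{\tau(t_{i-1},y)}^{\tau(t_i,y)}\psi_j(a(u))\,du\,G_j(dy).$$
For each $y$, the inner intervals do not overlap and lie in $[s,t]$. Since $\psi_j\ge0$, the last term is at most $\int_s^t\psi_j(a(u))du$. Along dyadic partitions, the left side converges to $\int_s^t\psi_j(d(u))du$, by Lebesgue differentiation and bounded convergence. ∎

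**Lemma 5.6.** *For $z_0\le s\le t$,*
$$\int_s^t\Big(H_j(d_{(j)}(u))+\frac{Z_j'(u)^2}{2L}\Big)du\le\int_s^tH_j(a_{(j)}(u))\,du+CZ_j(s).$$

*Proof.* Drop the index $j$, and write $a,d$ for $a_{(j)},d_{(j)}$. Let
$$m(y)=\int_0^y(1-G(z))\,dz,\qquad \gamma(y)=H'(1/m(y))=-\ln(\lambda_{(j)}m(y)).$$
The function $\gamma$ is continuously differentiable and nonincreasing, and $\gamma(\infty)=-\ln\rho_j\ge0$. Define
$$\mathcal V(u)=\gamma(\infty)Z(u)+\int_\varepsilon^\infty\bar N(u,y)\,|\gamma'(y)|\,dy.$$
Then $\mathcal V$ is Lipschitz and $0\le\mathcal V\le\gamma(\varepsilon)Z$. Since $Z'=a-d$, it suffices to show that almost everywhere
$$\mathcal V'\le H(a)-H(d)-(a-d)^2/(2L).\tag{5.16}$$

By Fubini's theorem, for almost every $u$ the rates $a,d$ exist and $\bar N(\cdot,y)$ is differentiable at $u$ for almost every $y$. Fix such a $u>z_0$. The uniform Lipschitz bounds justify differentiation under the integrals below. If $Z(u)=0$, then $u$ minimizes both $Z$ and $\mathcal V$. Thus $a=d$ and $\mathcal V'=0$, so (5.16) holds.

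Otherwise, let $y_*=\inf\{y:\bar N(u,y)>0\}$, which lies in $[\varepsilon,\infty)$. For almost every $y<y_*$, we have $\partial_u\bar N(u,y)=0$, and so $\partial_u\bar D(u,y)=aG(y)$. For $y>y_*$, (5.13) gives $\partial_u\bar D(u,y)=d$. Differentiating the second identity in (5.13), with any $y>y_*$, yields
$$1=\int_0^{y_*}(d-aG(z))\,dz=y_*(d-a)+a\,m(y_*).$$
Equivalently,
$$d=\Big(1-\frac{m(y_*)}{y_*}\Big)a+\frac{m(y_*)}{y_*}\cdot\frac1{m(y_*)}.$$
Thus $d$ is positive and lies between $a$ and $1/m(y_*)$.

For $y>y_*$, we have $\partial_u\bar N(u,y)=aG(y)-d\le a-d$. It follows that
$$\mathcal V'\le\gamma(y_*)(a-d)=H'(1/m(y_*))\,(a-d)\le H'(d)(a-d).$$
The last step uses the monotonicity of $H'$ and the position of $d$. Since $H''\ge1/L$ on $(0,L]$, (5.16) follows. ∎

**Proposition 5.7.** *Every fluid limit satisfies, for all $s\ge z_0$,*
$$\int_s^\infty\sum_jZ_j'(u)^2\,du\le CZ(s).$$

*Proof.* By (5.11),
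$$\frac{a_l}{\lambda_l}=\frac{\alpha_l}{\lambda_l}\cdot1+\sum_k\frac{\lambda_kP_{kl}}{\lambda_l}\cdot\frac{d_k}{\lambda_k},$$
and the weights on the right sum to one. Since $\varphi$ is convex and $\varphi(1)=0$,
$$\mathcal H(a)\le\sum_{k,l}P_{kl}\lambda_k\varphi(d_k/\lambda_k)\le\mathcal H(d).$$
Add the inequalities of Lemmas 5.5 and 5.6 over $j$. By (5.15), the entropy integrals then cancel. Let $t\to\infty$. ∎

### 5.5. Short jobs in networks of Kelly type

We return to the setting of Theorem 3.2.

**Lemma 5.8.** *In case 1 of Theorem 3.2, for every $\beta\in(0,1)$, almost surely $M_r\le r^\beta$ for all large $r$.*

*Proof.* Fix a sample path on which Lemma A.2(a) holds, and suppose that $M_r>r^\beta$ along a subsequence. Let $t_r\le r^2T$ be a time at which the number of short jobs equals $M_r$. For a constant $T_1$ chosen below, observe the $r$th network from time $(t_r-T_1M_r)^+$, with scale $M_r$.

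By Lemma A.2(a), (5.8) holds and $Y(\delta)/M_r\to0$ for each fixed $\delta$. Lemma 5.2 then shows that we have a fluid sequence with $z_0\le C_1$, where $C_1$ does not depend on $T_1$. Pass to a fluid limit.

If the origin is time zero for infinitely many $r$, restrict to those $r$. Then $z_0=Z(0)=0$, and Proposition 5.7 gives $Z\equiv0$. This contradicts the fact that the scaled number of short jobs equals one at some time in $[0,T_1]$.

We may therefore assume that $t_r$ corresponds to fluid time $T_1$. With $y_0=\max_jx_j(\delta_0)$,
$$\sum_j\bar N_j(T_1,y_0)\ge1.\tag{5.17}$$
The constant in Lemma 5.2 does not depend on $\delta$. Letting $\delta\downarrow0$, we can choose $C_1$ so that, on $[C_1,T_1]$,
$$Z(t)\le C_1,\qquad Z_j(t)\le\bar N_j(t,y)+C_1/y\quad\text{for all }y.\tag{5.18}$$

Put $\ell(y)=1+(y+C)C_1\max_jS_j(y)$, with $C$ as in (5.14). By the first inequality in (5.14), $\bar N_j(\cdot,y)$ has a zero in every subinterval of $[C_1,T_1]$ of length $\ell(y)$. Apply the second inequality from the last zero, and then the Cauchy–Schwarz inequality. This gives
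$$\bar N_j(t,y)^2\le\ell(y)\int_{t-\ell(y)}^tZ_j'(u)^2\,du,\qquad C_1+\ell(y)\le t\le T_1.\tag{5.19}$$

Take $T_1=C_1+i\ell(y)+\ell(y_0)$, where $i\in\mathbb N$. Consider the $i$ consecutive intervals of length $\ell(y)$ that start at $C_1$. By Proposition 5.7, the integral of $\sum_j(Z_j')^2$ over one of them is at most $CC_1/i$. At its right endpoint $t_1$, (5.18) and (5.19) give
$$Z(t_1)\le J\sqrt{CC_1\ell(y)/i}+JC_1/y.$$
Now apply Proposition 5.7 from time $t_1$, and (5.19) with $y_0$:
$$\bar N_j(T_1,y_0)^2\le C\ell(y_0)Z(t_1).$$
Choose first $y$ and then $i$ so large that the right side is less than $J^{-2}$. These choices depend only on constants, so they can be made at the outset. This contradicts (5.17). ∎

### 5.6. Truncated queue length asymptotics

*Proof of (4.2) and (4.3).* Fix $\beta>0$ such that $\gamma:=1-\beta-1/p>0$. Constants may now depend on $\beta$, $\delta_0$ and $T$. Put $\delta^{(i)}=2^i/r$ for $i_0\le i\le i_1$, where $i_0$ is as in Lemma A.2(b) and $i_1$ is the largest integer with $\delta^{(i_1)}\le\delta_0$.

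In both cases of Theorem 3.2, $M_r=O_P(r^\beta)$, by Lemmas 5.3, 5.8 and A.2(a). Also $r^\beta\le r2^{-i(1-\beta)}$ for $i\le i_1$. Lemmas 5.2 and A.2(b) therefore provide $B_r=O_P(1)$ such that
$$N^*(\delta^{(i)})+U^*(\delta^{(i)})\le B_r\,r\,2^{-i(1-\beta)},\qquad i_0\le i\le i_1.$$
By (3.3), $c_j^r\le C2^{i/p}x_j(\delta^{(i)})$, and in particular $c_j^r\le C2^{i_1/p}$. Group the jobs according to the thresholds $x_j(\delta^{(i)})$. For all $t\le r^2T$,
$$N_j(t,x_j(\delta^{(i)}))\le N^*(\delta^{(i_1)})+\sum_{i'=i}^{i_1-1}\frac{U^*(\delta^{(i')})}{x_j(\delta^{(i'+1)})}\le CB_r\,\frac r{c_j^r}\,2^{-i\gamma}.\tag{5.20}$$

If $a<1$ and $a^{p_j}<2^{-i}$, then (3.2) gives $ac_j^r\le x_j(\delta^{(i)})$ for large $r$. Letting $i\to\infty$ in (5.20) proves (4.3). When $p_j=\infty$, this condition holds for every $a<1$ and every $i$, which proves the statement after (4.3).

Finally, among the first $\bar n^r$ jobs of each class at station $j$, the expected number larger than $x_j(\delta^{(i_0)})$ is at most
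$$Cr^2\delta^{(i_0)}/x_j(\delta^{(i_0)})\le Cr/c_j^r.$$
Together with (5.20) for $i=i_0$, this proves (4.2). ∎

## 6. Proof of Theorem 3.1

Take initial states $\xi_n$ with $M_n=|\xi_n|\to\infty$. Fix a sample path on which the strong law holds for the primitives and for the empirical distributions of the sizes. By time $M_n$, every exogenous stream has had its first arrival. Observed from that time, the networks form a fluid sequence with $z_0\le C$.

The total size of the jobs present is $O(M_n)$ on compact fluid time sets. Hence the scaled number of jobs converges to $Z$ in any fluid limit. Along a further subsequence, the scaled workloads converge on $[z_0,\infty)$ to Lipschitz functions $\bar W_j$. By (5.12), if $\bar W_j>0$ on $(s,t)$, then
$$\Delta\bar W_j\le CZ(s)-(1-\rho_j)\Delta.\tag{6.1}$$
By Lemmas 5.1(c) and 5.4, $\bar W_j\ge\varepsilon Z_j$. In particular, $Z_j$ vanishes wherever $\bar W_j$ does. Put $\Theta=Z+\sum_j\bar W_j$, and note that $\Theta(z_0)\le C$.

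We first show that
$$\Theta(t)\le C_2\Theta(s),\qquad z_0\le s\le t.\tag{6.2}$$
Let $Z^*$ be the maximum of $Z$ on $[s,t]$. Consider a maximal subinterval of $[s,t]$ on which $\bar W_j>0$. Its left endpoint is $s$ or a zero of $\bar W_j$. By (6.1), its length is at most $C(\Theta(s)+Z^*)$, and $\bar W_j\le\Theta(s)+CZ^*$ on it. Integrate $Z_j'$ from its left endpoint and use Proposition 5.7. This gives
$$Z^*\le\Theta(s)+C\sqrt{(\Theta(s)+Z^*)\,\Theta(s)}.$$
Hence $Z^*\le C\Theta(s)$, and (6.2) follows.

By (6.1) and (6.2), there is a constant $\ell$ such that each $\bar W_j$ has a zero in every interval of length $\ell$. Among $i$ consecutive intervals of length $2\ell$ starting at $z_0$, there is one on which $\sum_j(Z_j')^2$ has integral at most $C/i$. On the second half of that interval, $Z\le C\sqrt{\ell/i}$. By (6.1), $\Theta\le C\sqrt{\ell/i}$ at its right endpoint. Choose $i$ so that this is at most $1/(2C_2)$. Then $\Theta\le1/2$ at all later times, by (6.2).

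The residual interarrival times are $o(M_n)$. We have thus found a constant $T$ such that, almost surely,
$$\limsup_n|\xi(TM_n)|/M_n\le1/2.$$
These ratios are uniformly integrable. Indeed, by (2.2),
$$|\xi(t)|\le|\xi(0)|+|E(t)|+\sum_k\sum_{i\le A_k^0(t)}v_k(i)+\sum_{k:\alpha_k>0}\ \sum_{i\le E_k(t)+1}\frac{u_k(i)}{\alpha_k}.$$
The first double sum is the work in all visits generated by $|Q(0)|+|E(t)|$ jobs. Routing these jobs one after another expresses it as a sum of independent terms with finitely many integrable laws. The $L^1$ laws of large numbers for sums and for renewal processes therefore apply.

It follows that, for some $\ell_0$,
$$\mathbb E_\xi\big|\xi(T|\xi|)\big|\le\tfrac34|\xi|\qquad\text{whenever }|\xi|>\ell_0.$$
Let $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+T|\xi(\sigma_i)|$. Then $|\xi(\sigma_i)|+\sigma_i/(4T)$ is a supermartingale until $|\xi(\sigma_i)|\le\ell_0$. So the set $\{|\xi|\le\ell_0\}$ is reached in expected time at most $4T|\xi(0)|$.

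Start from any state in that set. The first arrival of each stream occurs by time $\ell_0$. There is a constant $\ell_1$ such that, with probability at least $1/2$, these jobs and the initial jobs require at most $\ell_1$ units of work over all their visits. Independently, with a fixed positive probability, the next interarrival time of every stream exceeds $\ell_0+\ell_1$. On both events the network is empty at time $\ell_0+\ell_1$, because some server works whenever a job is present.

Finally, $\mathbb E_\xi|\xi(\ell_0+\ell_1)|$ is bounded over $|\xi|\le\ell_0$. Repeating the attempt a geometric number of times proves the bound in the theorem. With Poisson arrivals, the visits to the empty state are then regeneration times with finite mean spacing, which gives the last assertion. ∎

## Appendix: Fluctuations of the primitive processes

We use Rosenthal's inequality [16]: if $\Sigma_i$ is a sum of $i$ i.i.d. centered variables distributed as $X$, and $q>2$, then
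$$\mathbb E|\Sigma_i|^q\le C_q\big((i\,\mathbb EX^2)^{q/2}+i\,\mathbb E|X|^q\big).$$

**Lemma A.1.** *Let $0<\delta\le1$ and $q>2$. Suppose that $\mathbb EX=0$, $\mathbb EX^2\le b$ and $\mathbb E|X|^q\le b\delta^{2-q}$. Put*
$$Y_n=\max_{0\le i'\le i\le n}\big(|\Sigma_i-\Sigma_{i'}|-\delta(i-i')\big).$$
*Then, for $z\ge1$ and a constant $C$ depending only on $b$ and $q$,*
$$\mathbb P(Y_n>6z/\delta)\le C(1+n\delta^2)z^{-q/2}.$$

*Proof.* Divide the indices into at most $1+n\delta^2$ blocks of length $\ell=\lceil z/\delta^2\rceil$. Suppose that, within every block, all partial sums from the start of the block are at most $\delta\ell$ in absolute value. Then $Y_n\le3\delta\ell\le6z/\delta$. Since $\ell\delta^{2-q}\le\ell^{q/2}$, the inequalities of Doob and Rosenthal bound the probability that a given block fails by $C\ell^{q/2}(\delta\ell)^{-q}\le Cz^{-q/2}$. ∎

**Lemma A.2.** *Assume (3.1) and (3.2), and let $\beta\in(0,1)$.*

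*(a) Almost surely, $Y(\delta)=o(r^\beta)$ for each fixed $\delta\le\delta_0$. Moreover, in a network of Kelly type, (5.8) holds for every choice of origins in $[0,r^2T]$ and scales at least $r^\beta$.*

*(b) There is an integer $i_0\ge0$ such that*
$$\max_{i\ge i_0:\ 2^i/r\le\delta_0}\frac{Y(2^i/r)}{r2^{-i(1-\beta)}}=O_P(1).$$

*Proof.* We first reduce the arrival processes to partial sums. Let $i'=E_k^r(s)$ and $i=E_k^r(t)$. Then $\alpha_k^r(t-s)$ lies between the sum of the $u_k$ over the indices in $(i'+1,i]$ and their sum over the indices in $(i',i+1]$. A bound on $Y_n$ for $u_k-1$, with slope $\delta'\le1/2$ and $n>i$, therefore gives
$$|\Delta E_k^r-\alpha_k^r\Delta|\le C(\delta'\Delta+Y_n+1).$$
We can replace $\alpha^r$ by $\alpha$ once $|\alpha^r-\alpha|\le\delta'$.

For (a), the relevant variables are the $u_k$, indicators, and sizes truncated at fixed levels. They all have finite moments of every order. Take $z=n^{\beta/4}$ and $q$ large in Lemma A.1. By the Borel–Cantelli lemma, almost surely $Y_n=o(n^{\beta/2})$ for every positive slope. Taking $n=\bar n^r$ proves the first assertion.

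A window of length $i$ that starts at an index at most $\bar n^r$ has deviation at most $\eta i+o((\bar n^r+i)^{\beta/2})$, for every $\eta>0$. This is at most $2\eta i+o(r^\beta)$, which proves (5.8). It is enough to consider countably many truncation levels, by monotonicity and the continuity of the size distributions.

For (b), take $\delta=2^i/r$ and slope $\delta'=\eta\delta/C$, with $\eta$ as in Section 5.2. Choose $i_0$ so that $|\alpha^r-\alpha|\le\delta'$ for $i\ge i_0$ and large $r$. The truncated sizes have uniformly bounded variance and are bounded by $x_j(\delta)\le C/\delta$. Thus all the variables in the definition of $Y(\delta)$ satisfy the hypotheses of Lemma A.1, with $b$ independent of $i$ and $r$. Take $z=B2^{i\beta}$, where $B\ge1$, and $q>4/\beta$. The probability that the maximum in (b) exceeds $CB$ is at most
$$C\sum_{i\ge0}4^i(B2^{i\beta})^{-q/2}\le CB^{-q/2}.$$
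Let $B\to\infty$. ∎
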